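\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3.5cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\MM}{\overline{M}}
\newcommand{\coGrav}{\mathsf{coGrav}}
\newcommand{\Prim}{\mathsf{Prim}}
\newcommand{\cofree}{\mathrm{T}^{\mathrm{pl},-}}
\newcommand{\cobarp}{\Omega^{\mathrm{pl}}}
\DeclareMathOperator{\Res}{Res}

\title[Brown's moduli space, one divisor at a time]{Brown's moduli space and the gravity operad, one divisor at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alm--Petersen and Dupont--Vallette proved that the gravity cooperad is cofree as a nonsymmetric anticyclic cooperad, that it is cogenerated by the cohomology of Brown's spaces $M_{0,n}^\delta$, and that $H^k(M_{0,n}^\delta)$ is pure of weight $2k$. We deduce all three statements from one induction with the Gysin sequence. The geometric input is that each boundary divisor of $M_{0,n}^\delta$ has a global equation and that each closed stratum is a retract. The proof works over the integers and produces a canonical isomorphism with the cofree cooperad.
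\end{abstract}

\maketitle

\section*{Introduction}

Let $M_{0,n}\subset \MM_{0,n}$ be the moduli spaces of smooth and of stable $n$-pointed complex curves of genus zero. Label the sides of an $n$-gon by the markings. A chord of the polygon divides the markings into two sets, and so determines a boundary divisor. Deleting from $\MM_{0,n}$ all boundary divisors that do not arise in this way leaves the dihedral moduli space $M_{0,n}^\delta$ of \cite{brown}.

Residues along boundary divisors make the groups $\coGrav_n=H^{\bullet-1}(M_{0,n})$ into an anticyclic cooperad, whose linear dual is the gravity operad \cite{getzler}. If we retain only the residues along chords and the action of rotations, we get a nonsymmetric anticyclic, or \emph{antiplanar}, cooperad. Similarly, Gysin maps make the groups $\Prim_n=H^{\bullet-2}(M_{0,n}^\delta)$ into a nonsymmetric cyclic, or \emph{planar}, operad. Our purpose is to give a short proof of the following theorem, which comprises Theorems 0.1--0.3 of \cite{ap}; see also Theorems A and B of \cite{dv}. Cohomology has integer coefficients unless we say otherwise.

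\begin{thm}[Alm--Petersen, Dupont--Vallette]\label{main}\leavevmode
\begin{enumerate}
\item The restriction $H^k(M_{0,n}^\delta)\to H^k(M_{0,n})$ is injective, and the mixed Hodge structure on $H^k(M_{0,n}^\delta,\Q)$ is pure of weight $2k$.
\item The antiplanar cooperad $\coGrav$ is cofree on the collection $H^{\bullet-1}(M_{0,n}^\delta)$.
\item As a graded nonsymmetric operad, the gravity operad is the linearization of a free nonsymmetric operad of sets.
\item All compositions in $\Prim$ vanish, and there is a quasi-isomorphism of planar operads $\cobarp\coGrav\to\Prim$ from the planar cobar construction.
\end{enumerate}
\end{thm}

All four parts can be read off from one formula. A \emph{dissection} is a set $T$ of pairwise non-crossing chords, possibly empty. It cuts the polygon into smaller polygons, its \emph{cells}. For each cell $F$ there is a forgetful map $f_F$ from $M_{0,n}^\delta$ to the dihedral moduli space $M_F^\delta$ of that cell. For each chord $c$ there is a cross-ratio $u_c$, with class $\alpha_c=\frac{1}{2\pi\sqrt{-1}}\,d\log u_c$ in $H^1(M_{0,n})$.

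\begin{thm}\label{decomposition}
The map
\[
\bigoplus_{T}\ \bigotimes_{F\text{ cell of }T} H^\bullet(M_F^\delta)\longrightarrow H^\bullet(M_{0,n}),\qquad
\bigotimes_F x_F\longmapsto \prod_{c\in T}\alpha_c\cdot\prod_F f_F^*x_F,
\]
where the sum is over all dissections of the $n$-gon, is an isomorphism.
\end{thm}

To prove this we pass from $M_{0,n}^\delta$ to $M_{0,n}$ by removing one divisor at a time. The classes in the formula provide a preimage for every possible residue, so each Gysin sequence along the way is short exact. The summand $T=\varnothing$ then gives purity. Taking the residue of one of these classes cuts the dissection in two, and this gives cofreedom.

The two earlier proofs of cofreedom work with generators and relations for the ring $H^\bullet(M_{0,n})$. In \cite{ap} a Gr\"obner basis is extracted from the theory of broken circuits, and in \cite{dv} a combinatorial filtration is identified with the coradical filtration. A second argument is then needed to reach $M_{0,n}^\delta$, using formality of chain models in the first case and a spectral sequence of mixed Hodge structures in the second. Alm and Petersen also prove purity by wall-crossing for weighted stable curves. None of these tools is needed here. In particular, Hodge theory enters only to pass from the first assertion of Theorem \ref{main}(1) to the second.

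The geometric ingredients are not new. The functions $u_c$ are the dihedral coordinates of \cite{brown}. In a remark ending their Section 1, Alm and Petersen observe that a boundary divisor is a retract with vanishing cohomology class, and conclude that the compositions in $\Prim$ are zero. Our proof grew out of that remark. Forgetful maps serve in \cite{dv} to invert residues on an associated graded. The closest construction is in \cite{bd}: the maps $((u_c)_{c\in T},(f_F)_F)$ are the \emph{trivialisation maps} of Brown and Dupont, who use them to subtract the poles of logarithmic forms and so to expand string amplitudes as sums over dissections. The cyclically invariant choice of the $f_F$ is theirs, and our projection onto the cogenerators is a counterpart of their renormalisation. What we add is the observation that these maps determine the relation between the cohomologies of $M_{0,n}^\delta$ and $M_{0,n}$ directly, by an induction modelled on deletion and restriction for hyperplane arrangements \cite{ot}.

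\subsection*{Outline of the paper}
Section \ref{sec:retractions} sets up the cross-ratios and forgetful maps. Section \ref{sec:purity} proves Theorem \ref{decomposition} and part (1) of Theorem \ref{main}, and Section \ref{sec:freedom} proves the other parts. The proof of Alm and Petersen also yields a particular basis of chord diagrams. Our proof does not use it, but for completeness we recover it in Appendix \ref{sec:diagrams}.

\section{Retractions}\label{sec:retractions}

\subsection{Recollections}
Write $M_P\subset\MM_P$ for the moduli spaces with markings indexed by a finite set $P$, where $|P|\geq3$. We take three classical facts for granted. For the first two see \cite{knudsen} and \cite{keel}, and for the third \cite{arnold} and \cite{brieskorn}.

\begin{enumerate}
\item[(a)] The variety $\MM_P$ is smooth and its boundary is a strict normal crossing divisor. There is one component for each partition of $P$ into two sets of size at least two, consisting of the curves with a node inducing that partition. Gluing at the node identifies this component with a product of two spaces $\MM$.
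\item[(b)] For $S\subseteq P$ with $|S|\geq 3$, forgetting the other markings and stabilizing is a morphism $f_S\colon\MM_P\to\MM_S$. If $|S|=4$, the pullback of a boundary point of $\MM_S\cong\mathbb P^1$ is the sum, with multiplicities one, of the boundary components whose partitions induce the given partition of $S$.
\item[(c)] The group $H^\bullet(M_{0,n})$ is free abelian of rank $(n-1)!/2$. As a ring it is generated by classes $\frac{1}{2\pi\sqrt{-1}}\,d\log u$ of invertible regular functions $u$. Hence $H^k(M_{0,n},\Q)$ is pure of type $(k,k)$.
\end{enumerate}

\subsection{Polygons}
A \emph{polygon} is a cyclically ordered set $P$ with at least three elements, which we draw as the \emph{vertices} of a convex polygon. Each side is labelled by the vertex at which it starts. We write $a^-$ for the predecessor of $a$, and use interval notation for the cyclic order. The advantage of labelling by vertices is that a cell of a dissection is simply a subset of $P$.

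Let $M_P^\delta\subseteq\MM_P$ be the open set of curves all of whose nodes divide $P$ into two intervals. An interval of $P$ meets a subset $S$ in an interval of $S$, so $f_S$ restricts to a map $M_P^\delta\to M_S^\delta$.

A \emph{chord} $c=\{a,b\}$ is a pair of non-adjacent vertices. It defines the partition $[a,b)\sqcup[b,a)$, and thus a divisor $D_c\subset M_P^\delta$. The complement of these divisors is $M_P$. The chord cuts $P$ into the polygons $Q=[a,b]$ and $R=[b,a]$, and
\begin{equation}\label{gluing}
D_c\cong M_Q^\delta\times M_R^\delta
\end{equation}
by gluing the marking $b$ of the first curve to the marking $a$ of the second. This follows from (a), since a subset of $[a,b)$ is an interval in $P$ if and only if it is one in $Q$, and likewise for $R$. Finally, denoting the marked points by $z_v$, we put
\[
u_c=\frac{(z_a-z_{b^-})(z_{a^-}-z_b)}{(z_a-z_b)(z_{a^-}-z_{b^-})}.
\]
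For a set $T$ of chords let $D_T=\bigcap_{c\in T}D_c$, with $D_\varnothing=M_P^\delta$. The next lemma collects known properties of these objects; compare \cite[Section 2]{bd}.

\begin{lem}\label{geometry}
Let $c$ be a chord cutting $P$ into $Q$ and $R$.
\begin{enumerate}
\item The function $u_c$ is regular on $M_P^\delta$ and its divisor is $D_c$. It equals $1$ on $D_e$ if $e$ crosses $c$.
\item If $S\subseteq Q$ and $e$ is a chord of $Q$, then $f_S$ and $u_e$ restrict on $D_c$ to the maps of the same names on the factor $M_Q^\delta$. The same holds for $R$.
\item If $T$ is a dissection, then $f_T=(f_F)_F\colon M_P^\delta\to\prod_F M_F^\delta$ restricts to an isomorphism on $D_T$. For any other set of chords, $D_T$ is empty.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $u_c$ is pulled back from a coordinate on $\MM_{\{a^-,a,b^-,b\}}$ that takes the values $0$, $1$, $\infty$ at the boundary points
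\[
\{a,b^-\}\sqcup\{b,a^-\},\qquad \{a^-,a\}\sqcup\{b^-,b\},\qquad \{a,b\}\sqcup\{a^-,b^-\}.
\]
The first partition is induced by $c$ and by no other chord, the second by every chord crossing $c$, and the third by no chord. Now apply (b).

(2) Suppose we forget all markings of a glued curve outside a set that contains at most one element of $[b,a)$. Then the second curve is contracted, and that element, if present, takes the place of the marking $b$ on the first curve. This applies to $S$, where the element can only be $b$. It also applies to the four markings defining $u_e$. There the element is $b$ if $b\in e$ and $a^-$ if $a\in e$, and these cases exclude each other since $e\neq c$. As $b$ is the predecessor of $a$ in $Q$, we always obtain the cross-ratio $u_e$ of $Q$.

(3) The second claim follows from (1). The first is trivial for $T=\varnothing$. If $c\in T$, the other chords of $T$ form dissections $T_Q$ of $Q$ and $T_R$ of $R$. By (1) and (2), the isomorphism \eqref{gluing} identifies $D_T$ with $D_{T_Q}\times D_{T_R}$ and $f_T|_{D_c}$ with $f_{T_Q}\times f_{T_R}$. We conclude by induction on $|T|$.
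\end{proof}

\section{Purity}\label{sec:purity}

\subsection{Removing divisors}
A smooth closed hypersurface $Z$ in a complex manifold $Y$ has a Gysin sequence
\[
\cdots\to H^{k-2}(Z)\to H^k(Y)\to H^k(Y\setminus Z)\xrightarrow{\ \Res\ }H^{k-1}(Z)\to H^{k+1}(Y)\to\cdots.
\]
If $Z$ is the divisor of a holomorphic function $u$, and $\alpha$ is the class $\frac{1}{2\pi\sqrt{-1}}\,d\log u$, then
\begin{equation}\label{residue}
\Res(y)=0\quad\text{and}\quad\Res(\alpha\cdot y)=y|_Z\qquad\text{for }y\in H^\bullet(Y).
\end{equation}
Here and below, restriction to an open subset is left out of the notation.

\begin{lem}\label{key}
Let $X$ be a complex manifold and $(u_c)_{c\in C}$ a finite ordered family of holomorphic functions. Assume that at each point, the functions vanishing there have linearly independent differentials. For $T\subseteq C$ let $D_T$ be the common zero locus of the $u_c$ with $c\in T$, and let $U$ be the open set where no $u_c$ vanishes. Suppose that every nonempty $D_T$ admits a continuous retraction $r_T\colon X\to D_T$. Then
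\[
\Phi\colon\bigoplus_{T\subseteq C}H^{\bullet-|T|}(D_T)\to H^\bullet(U),\qquad x\mapsto\alpha_T\cdot r_T^*x,
\]
is an isomorphism, where $\alpha_T=\prod_{c\in T}\frac{1}{2\pi\sqrt{-1}}\,d\log u_c$.
\end{lem}

\begin{proof}
We use induction on $|C|$, the case $C=\varnothing$ being trivial. Let $c$ be the first element of $C$. Let $Y\subseteq X$ be the open set where no $u_e$ with $e\neq c$ vanishes, and put $Z=Y\cap D_c$, so that $U=Y\setminus Z$. Write the source of $\Phi$ as $A'\oplus A''$, where $A'$ collects the summands with $c\notin T$ and $A''$ those with $c\in T$.

The induction hypothesis applies to the functions $(u_e)_{e\neq c}$ on $X$. It also applies to their restrictions to $D_c$, with the retractions $r_T|_{D_c}$ for $T\ni c$. This gives the two outer isomorphisms in the diagram
\[
\begin{tikzcd}
0\arrow{r}&A'\arrow{r}\arrow{d}{\cong}&A'\oplus A''\arrow{r}\arrow{d}{\Phi}&A''\arrow{r}\arrow{d}{\cong}&0\\
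0\arrow{r}&H^\bullet(Y)\arrow{r}&H^\bullet(U)\arrow{r}{\Res}&H^{\bullet-1}(Z)\arrow{r}&0.
\end{tikzcd}
\]
The left square commutes by definition, and the right square by \eqref{residue}. Hence $\Res$ is surjective in every degree, and the Gysin sequence shows that the bottom row is exact. By the five lemma, $\Phi$ is an isomorphism.
\end{proof}

\subsection{The decomposition}

\begin{proof}[Proof of Theorem \ref{decomposition} and Theorem \ref{main}(1)]
By (a) and Lemma \ref{geometry}, we may apply Lemma \ref{key} to $X=M_P^\delta$, the cross-ratios $u_c$, and the retractions $r_T=(f_T|_{D_T})^{-1}\circ f_T$. We obtain an isomorphism
\[
\bigoplus_{T\text{ dissection}}H^{\bullet-|T|}\Bigl(\prod_F M_F^\delta\Bigr)\to H^\bullet(M_P),\qquad x\mapsto\alpha_T\cdot f_T^*x.
\]
On the summand $T=\varnothing$ this is the restriction $H^\bullet(M_P^\delta)\to H^\bullet(M_P)$, which is therefore injective. Restriction is a morphism of mixed Hodge structures, so (c) shows that $H^k(M_P^\delta,\Q)$ is pure of type $(k,k)$. It also shows that $H^\bullet(M_P^\delta)$ is free abelian of finite rank for every $P$. The K\"unneth formula now turns the isomorphism above into that of Theorem \ref{decomposition}.
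\end{proof}

\begin{rem}
Taking ranks gives the recursion of \cite{bb} for the Betti numbers of $M_{0,n}^\delta$. For example, $M_{0,5}$ has Poincar\'e polynomial $1+5t+6t^2$. Since $M_{0,3}^\delta$ is a point and $M_{0,4}^\delta\cong\mathbb A^1$, the five chords and five triangulations of the pentagon account for $5t+5t^2$. This leaves $1+t^2$ for $M_{0,5}^\delta$.
\end{rem}

\section{Freedom}\label{sec:freedom}

\subsection{Conventions}
We recall the operadic definitions in the language of polygons; see \cite{gk} and \cite[Appendix A]{ap} for the general theory. A \emph{planar collection} $V$ assigns a graded abelian group $V_P$ to each polygon, functorially for bijections that preserve the cyclic order. An antiplanar cooperad $\mathsf C$ is a planar collection with a cocomposition $\Delta_c\colon\mathsf C_P\to\mathsf C_Q\otimes\mathsf C_R$ for each chord, subject to signed equivariance and coassociativity rules. Cutting successively along the chords of a dissection gives a map $\Delta_T\colon\mathsf C_P\to\bigotimes_F\mathsf C_F$.

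The \emph{cofree} antiplanar cooperad on $V$ is
\[
\cofree(V)_P=\bigoplus_T\bigotimes_F V_F,
\]
with rotations acting through a sign twist. Its cocomposition $\Delta_c$ vanishes on the summands with $c\notin T$. On the others it sorts the factors into those in $Q$ and those in $R$, up to sign. Every map of planar collections $p\colon\mathsf C\to V$ induces a morphism of antiplanar cooperads $\mathsf C\to\cofree(V)$, with components $(\bigotimes_F p)\circ\Delta_T$.

In $\coGrav_P=H^{\bullet-1}(M_P)$, the cocomposition $\Delta_c$ is, up to signs coming from the shift, the residue
\[
\Res_c\colon H^\bullet(M_P)\to H^{\bullet-1}(M_Q\times M_R)
\]
along the hypersurface $M_Q\times M_R$ of $Y_c=M_P^\delta\setminus\bigcup_{e\neq c}D_e$. We shall only have to check that an induced morphism is bijective, so the values of these signs play no role.

\subsection{Cofreedom}
Write $[T;x]=\alpha_T\cdot\prod_F f_F^*x_F$ for the class attached by Theorem \ref{decomposition} to a dissection $T$ and a family $x=(x_F)$ of homogeneous classes. If $c\in T$, then $(T,x)$ splits into data $(T_Q,x_Q)$ and $(T_R,x_R)$ on the two sides of $c$.

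\begin{lem}\label{cutting}
We have
\[
\Res_c[T;x]=\begin{cases}\pm[T_Q;x_Q]\otimes[T_R;x_R]&\text{if }c\in T,\\ 0&\text{if }c\notin T.\end{cases}
\]
\end{lem}

\begin{proof}
Every factor of $[T;x]$ other than $\alpha_c$ extends to $Y_c$. Apply \eqref{residue}, and compute the restrictions of these factors with Lemma \ref{geometry}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Put $V_P=H^{\bullet-1}(M_P^\delta)$, and let $p\colon\coGrav\to V$ be the projection onto the summand $T=\varnothing$ in Theorem \ref{decomposition}. The functions $u_c$ and the maps $f_F$ are defined from the cyclic order alone. So rotations permute the summands, and $p$ is a map of planar collections.

Let $S$ and $T$ be dissections. By Lemma \ref{cutting}, $\Delta_S[T;x]$ vanishes unless $S\subseteq T$. In that case it equals $\pm\bigotimes_E[T_E;x_E]$, where $E$ runs over the cells of $S$ and $(T_E,x_E)$ is the part of $(T,x)$ inside $E$. Applying $p$ to each factor gives zero unless every $T_E$ is empty, that is, unless $S=T$. Thus the morphism
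\[
\coGrav\to\cofree(V)
\]
induced by $p$ sends $[T;x]$ to $\pm\bigotimes_F x_F$ in the summand indexed by $T$. It is an isomorphism by Theorem \ref{decomposition}. This proves (2).

Now distinguish a side of each polygon, so that dissections become planar rooted trees, and dualize. We find that the gravity operad is the free nonsymmetric operad on the dual of $V$. The components of this dual are free abelian, so we may choose a homogeneous basis in each arity. The gravity operad then has a basis of planar rooted trees with vertices labelled by the chosen elements. Composition is grafting, with the Koszul signs present in any graded linearization. This proves (3).
\end{proof}

\begin{rem}\label{kernel}
The isomorphism in (2) involves no choices beyond the cyclic order. It also shows that $H^\bullet(M_P^\delta)=\bigcap_c\ker\Res_c$, since in a cofree cooperad the common kernel of the cocompositions is the summand $T=\varnothing$.
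\end{rem}

\subsection{Duality}

\begin{proof}[Proof of Theorem \ref{main}(4)]
The compositions of $\Prim$ are the Gysin maps $H^{k-2}(D_c)\to H^k(M_P^\delta)$. Their images restrict to zero on $M_P$, so they vanish by part (1).

The cobar construction of a cooperad $\mathsf C$ is $\bigoplus_S\bigotimes_E\mathsf C_E$, where $S$ runs over dissections and $E$ over the cells of $S$, and the degree of each factor is raised by one. The differential is the signed sum of all cocompositions of a single factor. By part (2), $(\cobarp\coGrav)_P$ therefore consists of one shifted copy of $\bigotimes_{F\text{ cell of }T}V_F$ for each pair of dissections $S\subseteq T$. The differential fixes $T$ and adds one chord to $S$ in all possible ways.

Fix $T\neq\varnothing$ and choose $c\in T$. The terms with $c\in S$ form a subcomplex, and adding $c$ maps the remaining terms isomorphically onto it. So the summand indexed by $T$ is the cone of an isomorphism, and is acyclic. The projection onto the summand $T=\varnothing$, which is $\Prim_P$, is thus a quasi-isomorphism. It commutes with rotations and kills all composites, so it is a morphism of planar operads.
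\end{proof}

\appendix
\section{Chord diagrams}\label{sec:diagrams}

We now recover the basis of \cite[Section 2]{ap}. The definitions, the straightening of monomials and the cutting of diagrams follow that paper. A direct count replaces the theory of broken circuits.

Let $P=\{1,\ldots,n\}$, distinguish the side $n$, and put $m=n-1$. We write $ij$ for the chord $\{i,j+1\}$, and call $j-i$ its \emph{length}. In this way chords correspond to the edges other than $1m$ of the complete graph on $\{1,\ldots,m\}$. Call a graph on this vertex set \emph{admissible} if it contains neither of the patterns
\[
\{ij,\,jk\}\quad(i<j<k),\qquad\qquad\{ik,\,jk,\,jl\}\quad(i<j<k<l).
\]
A \emph{gravity chord diagram} is an admissible graph $G$ without the edge $1m$, viewed as a set of chords. A chord of $G$ is \emph{residual} if no chord of $G$ crosses it, and $G$ is \emph{prime} if it has no residual chord. Cutting along a residual chord $c$ leaves diagrams $G_Q$ and $G_R$. In the piece not containing the side $n$, we distinguish the side $c$.

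\begin{prop}[Alm--Petersen]
The classes $\alpha_G=\prod_{c\in G}\alpha_c$ of the gravity chord diagrams form a basis of $H^\bullet(M_{0,n})$. The residue $\Res_c\alpha_G$ is, up to sign, the basis element $\alpha_{G_Q}\otimes\alpha_{G_R}$ if $c$ is a residual chord of $G$, and is zero otherwise. The prime diagrams give a basis of $H^\bullet(M_{0,n}^\delta)$.
\end{prop}

\begin{proof}
\emph{Spanning.} Normalize $(z_1,z_m,z_n)=(0,1,\infty)$. The product of the $u_{kl}$ over all chords with $k\leq i<j\leq l$ telescopes to $z_j-z_i$. So $\omega_{ij}=\frac{1}{2\pi\sqrt{-1}}\,d\log(z_j-z_i)$ is the sum of the corresponding $\alpha_{kl}$. The differences $z_j-z_i$ generate the invertible functions modulo constants, so by (c) the monomials in the $\alpha_c$ span the cohomology. For $i<j<k$ and for $i<j<k<l$, respectively, we have
\[
(\omega_{ij}-\omega_{ik})(\omega_{jk}-\omega_{ik})=0,\qquad
(\omega_{ik}-\omega_{il})(\omega_{jk}-\omega_{il})(\omega_{jl}-\omega_{il})=0,
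\]
since these holomorphic forms are pulled back from the curve $M_{\{i,j,k,n\}}$ and the surface $M_{\{i,j,k,l,n\}}$. Expanding expresses $\alpha_{ij}\alpha_{jk}$ and $\alpha_{ik}\alpha_{jk}\alpha_{jl}$ as integral combinations of monomials of greater total length. Total length is bounded, so the gravity chord diagrams span.

\emph{Counting.} Let $m=v_0,v_1,v_2,\ldots$ be a path without repeated vertices in an admissible graph $G$. We claim that each $v_{t+1}$, for $t\geq1$, lies strictly between $v_{t-1}$ and $v_t$. The path changes direction at every vertex, since the first pattern is excluded. If $v_{t+1}$ were the first vertex to overshoot $v_{t-1}$, then $t\geq2$, and the three edges from $v_{t-2}$ to $v_{t+1}$ would form the second pattern. This proves the claim.

It follows that every neighbour of $m$ is the least vertex of its component in $G-m$. So $G$ is determined by the admissible graph $G-m$ and a subset of its components. Let $g_m(s)$ be the generating polynomial of admissible graphs by number of components. Then $g_1(s)=s$ and $g_m(s)\leq s\,g_{m-1}(s+1)$ for $s\geq0$, whence $g_m(1)\leq m!$. The edge $1m$ occurs in neither pattern, so exactly half of the admissible graphs omit it. Our spanning set thus has at most $m!/2$ elements, and by (c) it is a basis.

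\emph{Residues.} The formula for $\Res_c\alpha_G$ follows from \eqref{residue} and Lemma \ref{geometry}(1) and (2). We check that $G_Q$ and $G_R$ are gravity chord diagrams. Two crossing chords have the form $ik$, $jl$ with $i<j\leq k<l$. They are the diagonals of a quadrilateral whose edge $\{i,l+1\}$ faces the distinguished side. Admissibility says that the opposite edge $\{j,k+1\}$ is never a side of the polygon or a chord of the diagram. If $c$ is residual, each such quadrilateral lies in $Q$ or in $R$, and the condition reads the same there as in $P$.

Finally, $G$ can be recovered from $c$, $G_Q$ and $G_R$. So $\Res_c$ sends the basis elements that it does not kill to distinct basis elements, up to sign. Its kernel is therefore spanned by the diagrams in which $c$ is not a residual chord. The last assertion now follows from Remark \ref{kernel}.
\end{proof}

\end{document}
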